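\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cons}{\mathbf{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ep}{\dot{\varepsilon}}
\newenvironment{proof}{\par\noindent\textbf{Proof}.\ }{\ $\Box$\par\medskip}

\begin{document}

\title{Naturality and definability in Easton's model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In \cite{hs1} and \cite{hs2} Hodges and Shelah studied whether an algebraic
construction that can be defined explicitly must be natural. The main result
of \cite{hs2}, its Theorem 4, is that in some transitive model of ZFC every
uniformisable construction is weakly natural. The published version
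\cite{hs3} puts a restriction on the parameters. Asgharzadeh, Golshani and
Shelah \cite{ags} obtained an unrestricted form by a reverse Easton iteration
of the forcing of \cite{hs3}. They also showed that a given construction
which is not natural can be forced to have no uniformisation with parameters
below a given size.

This paper gives a short proof of the unrestricted theorem. Our
Theorem~\ref{th:main} in fact has `natural' in place of `weakly natural', so
it also settles Problem C of \cite{hs1}, which \cite{hs2} left open. The
model is Easton's product extension \cite{ea}. Because it is a product, we
can put all but one Cohen factor into the ground model and argue with that
factor alone. There is then no iteration to analyse, and no need to extend
automorphisms along one. A single commutation relation replaces the
stationary sets and the calculations with weak splittings in \cite{hs2}.
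Beyond elementary set forcing, the proof quotes only Easton's theorem.

Several ideas are borrowed. From \cite{hs2} come the plan of applying the
uniformising formula to a symmetric generic copy of a structure, the names
$\ep^{-1}\circ\gamma\ep$, and the use of permutations acting on a final
segment of coordinates together with a second group commuting with them.
Friedman \cite{fr} had earlier applied an Easton product to a weaker notion
of naturality. Lemma~\ref{le:decide} is a forcing analogue of Popa's method
of untwisting a cocycle by comparing two independent copies of it
(\cite{po} Theorem 3.1; see also \cite{fu} Theorem 3.4). The commutator in
Lemma~\ref{le:test} is a familiar device from wreath products, as in
\cite{nn}. We use no result from these papers in proving
Theorem~\ref{th:main}.

\section{Constructions and uniformisation} \label{se:1}

The definitions are those of \cite{hs2}. They are to be read inside a
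transitive model of ZFC, and formulas may have any parameters from the model.

A \emph{construction} $\cons$ is given by formulas defining first-order
languages $L^-\subseteq L$ and a class of $L$-structures, the \emph{graph} of
$\cons$. A 1-ary relation symbol of $L\setminus L^-$ picks out an
$L^-$-structure $B^-$ inside each $B$ in the graph. These structures $B^-$
make up the \emph{domain} of $\cons$. We require that
\begin{enumerate}
\item[(i)] any structure isomorphic to one in the domain is in the domain;
\item[(ii)] for $B_1$, $B_2$ in the graph, each isomorphism $B_1^-\to B_2^-$
extends to an isomorphism $B_1\to B_2$.
\end{enumerate}

A formula $\phi(x,y)$ \emph{uniformises} $\cons$ if for every $A$ in the
domain exactly one $B$ satisfies $\phi(A,B)$, and this $B$ is in the graph
and has $B^-=A$. When there is such a formula, $\cons$ is
\emph{uniformisable}.

\section{Naturality and a test for splitting} \label{se:2}

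A surjective group homomorphism $\nu:G\to H$ \emph{splits} if $\nu s=1_H$ for
some homomorphism $s:H\to G$. It \emph{weakly splits} if $\nu s=1_H$ for some
map $s$ with the following property: one commutative subgroup of $G$ contains
every product $s(h_1)^{\pm1}\cdots s(h_k)^{\pm1}$ for which the corresponding
product $h_1^{\pm1}\cdots h_k^{\pm1}$ is $1$. Splitting implies weak
splitting, with the trivial subgroup.

For $B$ in the graph of $\cons$, restriction is a homomorphism
$\Aut(B)\to\Aut(B^-)$, and (ii) makes it surjective. The construction is
\emph{(weakly) natural} if all these homomorphisms (weakly) split.

\medskip
\textbf{Example 1}. Algebraic closure of fields is not natural. Let $g$ be an
automorphism of the algebraic closure of $\Q(\sqrt5)$ with $g^2=1$, and let
$\zeta$ be a primitive fifth root of unity. Then $g(\zeta)=\zeta^{\pm1}$, so
$g$ fixes $\zeta+\zeta^{-1}$ and hence $\sqrt5$. Thus conjugation on
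$\Q(\sqrt5)$ has no extension of order $2$.

\medskip
\textbf{Example 2}. The injective hull of abelian groups is not natural. The
automorphisms of the hull of $\Z/8\Z$ are the $2$-adic units, and only $\pm1$
have square $1$. Neither of these extends multiplication by $3$, which has
order $2$ on $\Z/8\Z$.

\medskip
Our forcing conditions will lie in a ground model $M$, and we shall move them
by permutations in $M$. But the group $H=\Aut(B^-)$ need not lie in $M$. So
we replace it by a group $D$ whose elements are permutations in $M$.

Let $M\subseteq W$ be transitive models of ZFC, and let $F$ be a free group
in $M$. Suppose that in $W$ we have surjective homomorphisms $\nu:G\to H$ and
$\rho:F\to H$, with $|G|<|F|$. Put $Z=F\times F$, and define $\chi:Z\to H$ by
$\chi(u,v)=\rho(u)$. Let $D$ be the set of permutations $d$ of $Z$ such that
$d\in M$ and, for some $h\in H$,
\[ \chi(dz)=h\,\chi(z)\quad\mbox{for all } z\in Z. \]
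This $h$ is unique, and we call it $\pi(d)$. Then $D$ is a group,
$\pi:D\to H$ is a homomorphism, and both lie in $W$.

\begin{lemma} \label{le:test}
If $W$ contains a homomorphism $s:D\to G$ with $\nu s=\pi$, then $\nu$ splits
in $W$.
\end{lemma}

\begin{proof}
For $w\in F$ put $l_w(u,v)=(wu,v)$ and $r_w(u,v)=(u,wv)$. The maps
$w\mapsto l_w$ and $w\mapsto r_w$ are homomorphisms from $F$ to $D$, and
$\pi(l_w)=\rho(w)$. It suffices to show that $\rho(w)=1$ implies $s(l_w)=1$,
for then $\rho(w)\mapsto s(l_w)$ is a well-defined splitting.

Since $|G|<|F|$, there is $t\neq1$ in $F$ with $s(r_t)=1$. As $t$ has
infinite order, by choosing a representative of each coset
$\langle t\rangle v$ we find in $M$ a map $n:F\to\Z$ with $n(tv)=n(v)+1$ for
all $v$. Suppose $\rho(w)=1$. Then the permutation $k(u,v)=(w^{n(v)}u,v)$
lies in $M$ and preserves $\chi$, so it is in $D$. Also
\[ k\,r_t=l_w\,r_t\,k, \]
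since both sides take $(u,v)$ to $(w^{n(v)+1}u,tv)$. Applying $s$ gives
$s(l_w)=1$.
\end{proof}

\section{Easton's model} \label{se:3}

\begin{theorem} \label{th:main}
In some transitive model $N$ of ZFC, all uniformisable constructions are
natural, and hence weakly natural.
\end{theorem}

The proof occupies this section and the next two. As in \cite{hs2}, we assume
that ZFC has a transitive model. So it has a countable transitive model $M$
satisfying the axiom of constructibility, and hence the GCH. We write
$q\leq p$ when $q$ is the stronger condition, and we omit the checks on
canonical names.

In $M$, for each infinite regular $\lambda$ let $\PP_\lambda$ be the set of
partial maps $\lambda^+\to2$ of cardinality $<\lambda$, ordered by reverse
inclusion. Let $\R$ be the Easton product of the $\PP_\lambda$. Thus a
condition in $\R$ is nontrivial only on a set $S$ of coordinates, and
$|S\cap\kappa|<\kappa$ for all regular $\kappa$. If $K$ is an $\R$-generic
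class over $M$, we write $K_{<\kappa}$ for its restriction to the coordinates
below $\kappa$, and we call $M[K]=\bigcup_\kappa M[K_{<\kappa}]$ an
\emph{Easton extension} of $M$. Easton's theorem (\cite{ea}; \cite{je}
Theorem 15.18 and its proof), for the function $\lambda\mapsto\lambda^+$,
says:
\begin{quote}
Every Easton extension of $M$ is a transitive model of ZFC with the same
cardinals and cofinalities as $M$, and it satisfies $2^\lambda=\lambda^+$ for
all infinite regular $\lambda$.
\end{quote}
We take $N=M[K]$ to be any Easton extension. Throughout, $\PP_\lambda$ means
the notion of forcing computed in $M$.

\begin{lemma} \label{le:factor}
Let $y\in N$. For all large enough regular $\lambda$ there is an Easton
extension $W$ of $M$ such that $y\in W$ and $N$ is a $\PP_\lambda$-generic
extension of $W$.
\end{lemma}

\begin{proof}
Suppose $y\in M[K_{<\lambda}]$. Dividing $\lambda^+$ into two parts of equal
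size gives $\PP_\lambda\cong\PP_\lambda\times\PP_\lambda$, and hence
$\R\cong\R\times\PP_\lambda$. This isomorphism takes $K$ to a product
$K'\times K''$, where $K'$ is $\R$-generic over $M$ and
$K'_{<\lambda}=K_{<\lambda}$. Put $W=M[K']$, so that $y\in W$. For each
$\kappa>\lambda$, the product lemma for set forcing shows that $K''$ is
generic over $M[K'_{<\kappa}]$ and that
$M[K_{<\kappa}]=M[K'_{<\kappa}][K'']$. Taking unions, $K''$ is generic over
$W$ and $N=W[K'']$.
\end{proof}

Now suppose that $\phi$ uniformises a construction $\cons$ in $N$. Let $B$ be
in the graph of $\cons$, and put $A=B^-$. In $N$ let $G=\Aut(B)$ and
$H=\Aut(A)$, and let $\nu:G\to H$ be restriction. We must show that $\nu$
splits.

By Lemma~\ref{le:factor} we can choose a regular $\mu>|G|$ and an Easton
extension $W$ so that, with $\lambda=\mu^+$, the model $N$ is a
$\PP_\lambda$-generic extension of $W$, and $W$ contains $A$, $B$, their
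languages, $G$, $H$, $\nu$ and the parameters of $\phi$. Let $F\in M$ be the
free group on $\mu$ generators. Since $W$ and $N$ have the same cardinals, in
$W$ we have $|H|\leq|G|<\mu$, and we can choose a surjective homomorphism
$\rho:F\to H$. Let $Z$, $D$ and $\pi$ be as in section~\ref{se:2}.

The set
\[ I=\lambda\times\lambda^+\times Z \]
has cardinality $\lambda^+$ in $M$. So we can replace $\PP_\lambda$ by its
copy $\PP$, the set of partial maps $I\to2$ in $M$ of cardinality $<\lambda$.
\emph{For the rest of the proof we work in $W$, and $\Vdash$ means forcing
with $\PP$ over $W$.} `Forced' means forced by every condition.

We have $|D|\leq2^\mu=\lambda$. Also $\PP$ has the $\lambda^+$-chain
condition. Indeed $\lambda^{<\lambda}=\lambda$, so by the $\Delta$-system
lemma any $\lambda^+$ conditions include two that agree on their common
domain; the union of these two lies in $M$ and is a condition.

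A permutation $\gamma$ of $I$ which lies in $M$ acts on $\PP$ by
$\gamma p=p\circ\gamma^{-1}$, and hence on names. It fixes the canonical
names of elements of $W$, and we have the usual symmetry lemma:
\[ p\Vdash\psi(\dot y_1,\ldots,\dot y_m)\quad\mbox{iff}\quad
\gamma p\Vdash\psi(\gamma\dot y_1,\ldots,\gamma\dot y_m). \]
Given two conditions, some such $\gamma$ moves the domain of the first off
that of the second. It follows that any statement true in $N$, with
parameters in $W$, is forced. By (i) and (ii) this applies to the statement
\begin{itemize}
\item[$(*)$] $G=\Aut(B)$; and whenever $e:A\to A'$ is an isomorphism, there
is a unique $B'$ with $\phi(A',B')$, and $e$ extends to an isomorphism
$B\to B'$.
\end{itemize}

\section{A symmetric copy of $A$} \label{se:4}

We use two kinds of permutation of $I$. For $d\in D$ and $\alpha<\lambda$ put
\[ d_\alpha(\xi,\eta,z)=
\begin{cases}
(\xi,\eta,z) & \mbox{if } \xi<\alpha,\\
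(\xi,\eta,dz) & \mbox{if } \xi\geq\alpha.
\end{cases} \]
For each permutation $\sigma$ of $\lambda^+$ in $M$ put
\[ \sigma(\xi,\eta,z)=(\xi,\sigma\eta,z). \]
Each $\sigma$ commutes with each $d_\alpha$, and for fixed $\alpha$ the map
$d\mapsto d_\alpha$ is a homomorphism.

Let $\Gamma$ be the group generated by all these permutations. Every
$\gamma\in\Gamma$ lies in $M$. For all large enough $\xi<\lambda$, it acts on
the third coordinate of $(\xi,\eta,z)$ as one fixed element $d$ of $D$, and
we put $\bar\gamma=\pi(d)$. Then $\gamma\mapsto\bar\gamma$ is a homomorphism
from $\Gamma$ to $H$, and it takes $d_\alpha$ to $\pi(d)$.

\begin{lemma} \label{le:copy}
There is a name $\dot e$, forced to be an injective map defined on the
elements of $A$, such that $\gamma\dot e=\dot e\circ\bar\gamma$ is forced for
every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\dot x$ be the canonical name for the generic map $I\to2$, so that
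$\delta\dot x$ names $\dot x\circ\delta$. For each element $a$ of $A$ take
the obvious name for a set of pairs
\[ \dot e_a=\{\langle\delta\dot x,\ \bar\delta^{-1}(a)\rangle:
\delta\in\Gamma\}, \]
and let $\dot e$ name the map $a\mapsto\dot e_a$. Reindexing by
$\gamma\delta$ gives $\gamma\dot e_a=\dot e_{\bar\gamma(a)}$, which is the
required equation.

If $\bar\delta\neq1$ then $\delta$ moves $\lambda^+$ points of $I$. So any
condition can be extended to give different values to some $i$ and
$\delta i$, and hence $\delta\dot x\neq\dot x$ is forced. Therefore it is
forced that $a$ is the only $b$ with $\langle\dot x,b\rangle\in\dot e_a$, and
so that $\dot e$ is injective.
\end{proof}

Let $\dot A^*$ name the copy of $A$ which makes $\dot e:A\to\dot A^*$ an
isomorphism. By $(*)$ and the maximum principle, there are names $\dot B^*$
and $\ep$ for which it is forced that $\phi(\dot A^*,\dot B^*)$ holds and
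$\ep:B\to\dot B^*$ is an isomorphism extending $\dot e$. For
$\gamma\in\Gamma$ let $\dot c(\gamma)$ name the composite
\[ \ep^{-1}\circ\gamma\ep. \]

\begin{lemma} \label{le:cocycle}
For all $\gamma,\delta\in\Gamma$ the following are forced:
\begin{enumerate}
\item[(a)] $\dot c(\gamma)\in G$ and $\nu(\dot c(\gamma))=\bar\gamma$;
\item[(b)] $\dot c(\gamma\delta)=\dot c(\gamma)\cdot\gamma\dot c(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue in the forcing language. Since $\bar\gamma$ is an automorphism of
$A$, the maps $\dot e$ and $\gamma\dot e=\dot e\circ\bar\gamma$ carry $A$ to
the same structure. So $\gamma\dot A^*=\dot A^*$. The parameters of $\phi$
are in $W$, so by symmetry $\phi(\dot A^*,\gamma\dot B^*)$ holds, and the
uniqueness in $(*)$ gives $\gamma\dot B^*=\dot B^*$. By symmetry again,
$\gamma\ep$ is an isomorphism $B\to\dot B^*$ extending
$\dot e\circ\bar\gamma$. Hence $\dot c(\gamma)$ is an automorphism of $B$
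extending $\bar\gamma$, and it is in $G$ by $(*)$. This proves (a). For (b),
\[ \ep^{-1}\circ\gamma\delta\ep
=(\ep^{-1}\circ\gamma\ep)\circ((\gamma\ep)^{-1}\circ\gamma\delta\ep), \]
and the last factor is $\gamma\dot c(\delta)$.
\end{proof}

\section{The lifting} \label{se:5}

We shall find an ordinal $\alpha$ and a single condition that is fixed by
every $d_\alpha$ and decides every $\dot c(d_\alpha)$. By
Lemma~\ref{le:cocycle}, the decided values will form a homomorphism.

Let $\dot c$ be a name for an element of $G$, and $J$ a subset of $I$ in $M$.
Say that $J$ \emph{supports} $\dot c$ if for all $q\in\PP$ and $g\in G$,
\[ q\Vdash\dot c=g\quad\mbox{implies}\quad q|J\Vdash\dot c=g. \]
In this case, by symmetry, $\gamma J$ supports $\gamma\dot c$ for each
$\gamma\in\Gamma$.

\begin{lemma} \label{le:support}
There is $\beta<\lambda^+$ such that $J=\lambda\times\beta\times Z$ supports
$\dot c(d_\alpha)$ for all $d\in D$ and all $\alpha<\lambda$.
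\end{lemma}

\begin{proof}
For each of these names choose a maximal antichain of conditions deciding its
value. There are at most $\lambda$ names, each antichain has size at most
$\lambda$, and each condition has size $<\lambda$. So for some
$\beta<\lambda^+$, all the chosen conditions have their domains within
$J=\lambda\times\beta\times Z$. Suppose $q\Vdash\dot c(d_\alpha)=g$. If a
member of the antichain for $\dot c(d_\alpha)$ is compatible with $q|J$, then
it is compatible with $q$, and so the value it decides is $g$. Hence
$q|J\Vdash\dot c(d_\alpha)=g$.
\end{proof}

Fix these $\beta$ and $J$, and make three choices in the following order.
\begin{enumerate}
\item Take a permutation $\sigma$ of $\lambda^+$ in $M$ that maps $\beta$
into $\lambda^+\setminus\beta$. Then $J\cap\sigma J=\emptyset$.
\item Take $p\in\PP$ and $g\in G$ with $p\Vdash\dot c(\sigma)=g$.
\item Take $\alpha<\lambda$ with
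$\dom(p)\subseteq\alpha\times\lambda^+\times Z$; this is possible since
$\lambda$ is regular. Then $d_\alpha p=p$ for every $d\in D$.
\end{enumerate}

\begin{lemma} \label{le:decide}
For every $d\in D$, the condition $p$ decides the value of
$\dot c(d_\alpha)$.
\end{lemma}

\begin{proof}
Write $\dot c$ for $\dot c(d_\alpha)$. Since
$d_\alpha\sigma=\sigma d_\alpha$, by Lemma~\ref{le:cocycle}(b) it is forced
that
\[ \dot c\cdot d_\alpha\dot c(\sigma)=\dot c(\sigma)\cdot\sigma\dot c. \]
Now $p$ forces $\dot c(\sigma)=g$. Since $d_\alpha p=p$, it also forces
$d_\alpha\dot c(\sigma)=g$. So
\begin{equation} \label{eq:conj}
p\Vdash\sigma\dot c=g^{-1}\,\dot c\,g.
\end{equation}
Suppose $q_1,q_2\leq p$ force $\dot c=g_1$ and $\dot c=g_2$ respectively. By
(\ref{eq:conj}), $q_2$ forces $\sigma\dot c=g^{-1}g_2g$. As $J$ supports
$\dot c$ and $\sigma J$ supports $\sigma\dot c$,
\[ q_1|J\Vdash\dot c=g_1\qquad\mbox{and}\qquad
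q_2|\sigma J\Vdash\sigma\dot c=g^{-1}g_2g. \]
These two conditions have disjoint domains, and each is compatible with $p$.
So $p\cup(q_1|J)\cup(q_2|\sigma J)$ is a condition, and by (\ref{eq:conj}) it
forces $g^{-1}g_1g=g^{-1}g_2g$. Thus $g_1=g_2$, and only one value of
$\dot c$ is possible below $p$.
\end{proof}

Define $s:D\to G$ by $p\Vdash\dot c(d_\alpha)=s(d)$. This map lies in $W$,
and $\nu s=\pi$ by Lemma~\ref{le:cocycle}(a). Let $d,d'\in D$. Since
$d_\alpha p=p$, we have $p\Vdash d_\alpha\dot c(d'_\alpha)=s(d')$, and so
Lemma~\ref{le:cocycle}(b) gives $s(dd')=s(d)s(d')$. By Lemma~\ref{le:test},
$\nu$ splits in $W$, and therefore in $N$. Theorem~\ref{th:main} is proved.
$\Box$

\section{Consequences} \label{se:6}

Problem C of \cite{hs1} asks for a transitive model of ZFC in which
uniformisability implies naturality, and Theorem~\ref{th:main} supplies one.

By Theorem 2 of \cite{hs2}, the two properties cannot be equivalent for all
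constructions. But call a construction \emph{small} if its domain has only a
set of isomorphism types. Theorem 3 of \cite{hs1} says that in any model of
ZFC, small natural constructions are uniformisable with parameters. Together
with Theorem~\ref{th:main} this gives:

\begin{corollary}
In $N$, a small construction is uniformisable if and only if it is natural.
\end{corollary}

We also recover Theorem 30 of \cite{hs2}. Since we need only rule out
splittings, and not weak splittings, very small examples suffice.

\begin{corollary}
In $N$ there is no formula, even with parameters, that chooses an algebraic
closure for every field. Nor is there one that chooses an injective hull for
every abelian group.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to Examples 1 and 2.
\end{proof}

\end{document}
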